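\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition} \newtheorem{defin}{Definition}
\theoremstyle{plain} \newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\tcl}{\mathrm{tcl}(\mathtt{GRID}_n)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Two Reflections and the Transience Class of the Grid Sandpile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transience class of an Abelian sandpile measures how many particles an adversary can add while keeping the system out of its steady state. Choure and Vishwanathan proved that it is $O(n^7)$ on the $n\times n$ grid. We give a short proof of the stronger bound $(n+1)^6/8$, using only the minimum principle and the Cauchy--Schwarz inequality. One reflection shows that the Green function of the grid is smallest between opposite corners. A second reflection bounds its value there.

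Two further comparisons, which the first result does not need, show that the transience class is $\Theta(n^4\log n)$. This closes the gap between the bounds $\Omega(n^4)$ and $O(n^4\log^4 n)$ of Durfee, Fahrbach, Gao and Xiao.
\end{abstract}

\section{Introduction}

In the Abelian sandpile model of Dhar \cite{Dhar}, particles are placed on the sites of a graph. A site that holds as many particles as it has edges \emph{topples}, sending one along each edge, and particles that reach a distinguished sink disappear. A pile that is fed for long enough enters the set of \emph{recurrent} configurations and never leaves it. The largest number of particles it can take before this happens is its \emph{transience class}, a parameter introduced by Babai and Toumpakari \cite{BT}.

For the $n\times n$ grid, Babai and Gorodezky \cite{BG} obtained the first polynomial bound, $O(n^{30})$. Choure and Vishwanathan \cite{CV} turned the question into one about electric potentials, and their main theorem is the bound $O(n^7)$. The difficulty in this approach is to show that a current injected at any site produces a polynomially large potential at every other site.

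\medskip\noindent\textbf{Our contribution:} We settle this difficulty in two short steps. Comparing the potential with its mirror image reduces the problem, with no loss, to a pair of opposite corners (Lemma \ref{lem:worst}). Folding the grid along the diagonal between these corners then expresses the potential as an energy, which one application of Cauchy--Schwarz bounds from below (Lemma \ref{lem:fold}). The result is Theorem \ref{thm:main}: the transience class is at most $(n+1)^6/8$. The only fact we quote without proof is that stabilization is well defined.

That proof is complete at the end of Section \ref{sec:grid}. Section \ref{sec:exact} goes on to the exact order $n^4\log n$, which to our knowledge is new. In particular, the bound $O(n^4)$ suggested in \cite{CV} on the basis of experiments does not hold.

\subsection{Related Work}

\noindent\textbf{Bounds on the grid:} The proof in \cite{CV} passes through the center of the grid. It uses LP duality, reciprocity, a triangle inequality for potentials, two monotonicity lemmas obtained by Jacobi iteration, and estimates of resistances and fluxes. The same authors later gained a factor of $\log n$ \cite{CV2}, and they gave conditions for polynomial bounds on other graphs \cite{CV3}. The best earlier bounds that we know of are $\Omega(n^4)$ and $O(n^4\log^4 n)$, due to Durfee, Fahrbach, Gao and Xiao \cite{DFGX}. They split a random walk into two one-dimensional walks, which they control with Stirling, Chernoff and negative binomial estimates. Our proof requires no estimate on random walks or resistances.

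\smallskip\noindent\textbf{Ideas taken from earlier work:} The reduction in Section \ref{sec:red} is that of \cite{CV}, derived here from one identity instead of a linear program. The use of the harmonic function $xy$ also comes from \cite{CV}, as does the use of the independent set of empty sites in lower bounds. The closest predecessor of Lemma \ref{lem:worst} is in \cite{DFGX}, where maps between sets of walks show that the far corner minimizes a potential up to a factor of $16$. That paper also has the order $n^{-4}$ for the potential between opposite corners.

\smallskip\noindent\textbf{Reflections and potential theory:} Both of our reflections are instances of classical methods. The first is the comparison step of Alexandrov's moving planes (see \cite{GNN}), and the second is reflection positivity (see \cite{FILS}). Dividing by a sine in Section \ref{sec:exact} is Doob's transform. Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} combine that transform with Harnack inequalities to estimate killed random walks in far more general domains. We use no theorem from these three papers.

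\section{Preliminaries}

\subsection{The sandpile on the grid}

Fix $n\ge2$ and put $N=n+1$. The \emph{sites} are the points of $V=\{1,\dots,n\}^2$. We write $p\sim q$ for neighbors in $\mathbb Z^2$, and regard all points outside $V$ as the sink. This is the sandpile $\mathtt{GRID}_n$ of \cite{CV}.

A \emph{configuration} is a map $c:V\to\{0,1,2,\dots\}$, and its weight is $|c|=\sum_v c(v)$. A site with at least four particles may topple, sending one to each of its four neighbors. A configuration is \emph{stable} if no site can topple. We write $c\vdash c'$ if some sequence of topplings leads from $c$ to $c'$. For every $c$ there is exactly one stable configuration $\sigma(c)$ with $c\vdash\sigma(c)$ \cite{Dhar,BLS}.

\begin{defin}
A stable configuration $h$ is \emph{recurrent} if for every configuration $c$ there is a $c'\ge c$ with $c'\vdash h$. Otherwise it is \emph{transient}. The \emph{transience class} $\tcl$ is the largest $|c|$ for which $\sigma(c)$ is transient.
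\end{defin}

Extra particles never prevent a toppling. So adding the particles of $c$ one at a time, and relaxing in between, also leads to $\sigma(c)$. The following fact is standard, and we include the usual proof by Dhar's burning argument.

\begin{lem}\label{lem:burn}
If every site topples in some sequence leading to a stable configuration $h$, then $h$ is recurrent.
\end{lem}

\begin{proof}
Order the sites by their last topplings. Then $h(v)$ is at least the number of neighboring sites that come after $v$. Let $e(v)$ be the number of edges from $v$ to the sink. Starting from $h+e$ we can topple every site once, in this order, because $v$ holds at least four particles when its turn comes. This returns us to $h$, so $h+ke\vdash h$ for all $k\ge0$.

A pile of $4m$ particles can deliver $m$ to each neighbor, so a large enough pile can supply all sites with any prescribed amounts. Hence, given $c$, for large $k$ we have $h+ke\vdash c'$ with $c'\ge c$. By uniqueness, $\sigma(c')=h$.
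\end{proof}

\subsection{Potentials and the minimum principle}

For $f:\mathbb Z^2\to\mathbb R$ let $Lf(p)=4f(p)-\sum_{q\sim p}f(q)$. We call $f$ \emph{harmonic} at $p$ if $Lf(p)=0$.

\begin{lem}[Minimum principle]\label{lem:min}
Let $S\subset\mathbb Z^2$ be finite, and let $Lf\ge0$ on $S$. If every edge leaving $S$ has an endpoint at which $f\ge0$, then $f\ge0$ on $S$.
\end{lem}

\begin{proof}
Suppose $\min_S f<0$, and let $p$ be a rightmost point of $S$ attaining the minimum. Then $f\ge0$ at the neighbors of $p$ outside $S$. So $f(q)\ge f(p)$ for all $q\sim p$, strictly for the right neighbor. This gives $Lf(p)<0$, a contradiction.
\end{proof}

Call $f$ \emph{grounded} if it vanishes outside $V$, and put $\ip fg=\sum_{p\in V}f(p)g(p)$. For grounded $f$ and $g$,
\[
\ip f{Lg}=\sum_{\{p,q\}:\,p\sim q}\bigl(f(p)-f(q)\bigr)\bigl(g(p)-g(q)\bigr),
\]
and this is an inner product on grounded functions. So for each site $u$ there is a unique grounded $G_u$ with $LG_u=\delta_u$ on $V$. It is the potential produced by a unit current entering at $u$, and it satisfies
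\begin{equation}\label{eq:green}
\ip{G_u}{Lf}=f(u)\qquad\text{for every grounded }f.
\end{equation}
The \emph{Green function} $G(u,v)=G_u(v)$ is symmetric by \eqref{eq:green}, nonnegative by Lemma \ref{lem:min}, and invariant under the symmetries of the square.

\section{Reducing the transience class to the Green function}\label{sec:red}

Let $h=\sigma(c)$, and let the grounded function $z$ count the topplings at each site in a sequence from $c$ to $h$. Then $h=c-Lz$ on $V$, so \eqref{eq:green} gives
\begin{equation}\label{eq:count}
z(w)=\ip{G_w}{c}-\ip{G_w}{h}.
\end{equation}
Put $\Gamma=\sum_{v\in V}G_v$. Adapting a term from \cite{CV}, we call $\Gamma$ the \emph{potential profile}. It is grounded, and $L\Gamma=1$ on $V$.

\begin{lem}\label{lem:red}
If $\sigma(c)$ is transient, then some site $w$ satisfies $|c|\cdot\min_{v\in V} G(w,v)\le3\,\Gamma(w)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:burn}, $z(w)=0$ for some site $w$. Use \eqref{eq:count} and $h\le3$.
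\end{proof}

\begin{lem}\label{lem:profile}
$\Gamma\le N^2/8$.
\end{lem}

\begin{proof}
The function $\frac12x(N-x)-\Gamma(x,y)$ is harmonic on $V$ and nonnegative at the outer neighbors of $V$. By Lemma \ref{lem:min} it is nonnegative on $V$.
\end{proof}

\section{Bounding the Green function of the grid}\label{sec:grid}

It remains to bound $G$ from below. From now on, $a=(1,1)$ and $b=(n,n)$.

\subsection{The first reflection: opposite corners are the worst pair}

\begin{lem}\label{lem:worst}
Let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ be sites. If $u_1\le v_1$, then $G(u,v)\ge G(u,(n,v_2))$. Consequently, $G(u,v)\ge G(a,b)$ for all sites $u$ and $v$.
\end{lem}

\begin{proof}
We may assume $v_1<n$. Let $p^*$ be the mirror image of $p$ in the line $x=(v_1+n)/2$, and let $S$ be the set of sites strictly to the right of this line. Put
\[
f(p)=G_u(p^*)-G_u(p).
\]
For $p\in S$ we have $p^*\in V$ and $p\ne u$, so $Lf(p)=\delta_u(p^*)\ge0$. An edge from $p\in S$ to $q\notin S$ is of one of three kinds.
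\begin{itemize}
\item[-] The point $q$ lies outside $V$. Then $f(q)=G_u(q^*)\ge0$.
\item[-] The point $q$ lies on the mirror. Then $f(q)=0$.
\item[-] The edge crosses the mirror, so $q=p^*$. Then $f(q)=-f(p)$.
\end{itemize}
In each case $f\ge0$ at an endpoint, so $f\ge0$ on $S$ by Lemma \ref{lem:min}. Taking $p=(n,v_2)$ proves the first claim.

By symmetry, in any of the four directions, we may push a site away from the other one as far as the side of the grid without increasing $G$. Given any $u$ and $v$, reflect the square so that $u_1\le v_1$ and $u_2\le v_2$. Two pushes take $v$ to $b$, and two more take $u$ to $a$.
\end{proof}

\subsection{The second reflection: from corner to corner}

\begin{lem}\label{lem:fold}
$G(a,b)\ge3/N^4$.
\end{lem}

\begin{proof}
Let $D$ be the set of sites with $x+y=N$. The reflection $\tau(x,y)=(N-y,N-x)$ fixes $D$ pointwise and exchanges $a$ and $b$. Define grounded, $\tau$-invariant functions $f$ and $g$ by
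\[
f(x,y)=xy,\qquad g(x,y)=G_b(x,y)\qquad\text{at the sites with }x+y\le N.
\]
Both $xy$ and $G_b$ vanish on the coordinate axes and are harmonic at the sites with $x+y<N$. Hence $Lf=Lg=0$ on $V\setminus D$. On $D$ we have $g=G_b=G_a$ by symmetry, and
\begin{equation}\label{eq:Lf}
Lf(x,y)=4xy-2(x-1)y-2x(y-1)=2N.
\end{equation}
Only the sites of $D$ contribute to the following three products, so \eqref{eq:green} and \eqref{eq:Lf} give
\begin{align*}
\ip g{Lg}&=\ip{G_a}{Lg}=g(a)=G(a,b),\\
\ip g{Lf}&=\ip{G_a}{Lf}=f(a)=1,\\
\ip f{Lf}&=2N\sum_{x=1}^{n}x(N-x)=\frac{N^4-N^2}{3}.
\end{align*}
The Cauchy--Schwarz inequality $\ip g{Lf}^2\le\ip g{Lg}\,\ip f{Lf}$ now yields $1\le G(a,b)\,N^4/3$.
\end{proof}

\subsection{The transience class of $\mathtt{GRID}_n$}

\begin{thm}\label{thm:main}
$\tcl\le(n+1)^6/8$. In particular, $\tcl=O(n^7)$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:worst} and \ref{lem:fold}, $G(w,v)\ge3/N^4$ for all sites $w$ and $v$. If $\sigma(c)$ is transient, Lemmas \ref{lem:red} and \ref{lem:profile} give $|c|\cdot3/N^4\le3N^2/8$.
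\end{proof}

\section{The exact order of the transience class}\label{sec:exact}

Theorem \ref{thm:main} pairs the smallest value of $G$, found at a corner, with a bound on $\Gamma$ that is appropriate at the center. To get the exact order we follow both quantities as $w$ moves. Put $\theta=\pi/N$ and $s(x)=\sin(x\theta)$.

\subsection{Moving away from the corner}

\begin{lem}\label{lem:sine}
For all sites $w=(x,y)$ and $v$,
\[
G(w,v)\ge\frac{s(x)s(y)}{s(1)^2}\,G(a,b).
\]
\end{lem}

\begin{proof}
Since $s(N-x)=s(x)$, we may reflect the square so that $w\le v$ in both coordinates. Then $G(w,v)\ge G_b(w)$ by two pushes as in Lemma \ref{lem:worst}. It suffices to show that $r(x,y)=G_b(x,y)/s(x)$ is nondecreasing in $x$ for $1\le x\le n$, because the same statement then holds with the coordinates exchanged.

Put $d(x,y)=r(x+1,y)-r(x,y)$ for $1\le x<n$ and $1\le y\le n$, and $d=0$ elsewhere. For $1\le x\le n$ put
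\[
\alpha_x=\frac{s(x+1)}{s(x)}=\cos\theta+\sin\theta\cot(x\theta),\qquad
\beta_x=\frac{s(x-1)}{s(x)}=2\cos\theta-\alpha_x.
\]
These numbers are nonnegative, $\alpha_x$ decreases, $\beta_x$ increases, and $\alpha_n=\beta_1=0$. Dividing $LG_b=\delta_b$ by $s(x)$ gives, on $V$,
\[
(4-2\cos\theta)\,r(x,y)-r(x,y+1)-r(x,y-1)-\alpha_xd(x,y)+\beta_xd(x-1,y)=\frac{\delta_b(x,y)}{s(x)}.
\]
For $1\le x<n$ the right side is zero. Subtracting this equation from the one at $(x+1,y)$, we get
\[
(4-2\cos\theta+\alpha_x+\beta_{x+1})\,d(x,y)\ \ge\ d(x,y+1)+d(x,y-1)+\alpha_{x+1}d(x+1,y)+\beta_xd(x-1,y).
\]
The coefficient on the left exceeds $2+\alpha_{x+1}+\beta_x$, the sum of the coefficients on the right. So the inequality would fail at a negative minimum of $d$. Hence $d\ge0$.
\end{proof}

\begin{lem}\label{lem:upper}
$G(a,b)\le\pi^2/N^4$.
\end{lem}

\begin{proof}
Take $f$ and $D$ from the proof of Lemma \ref{lem:fold}. By \eqref{eq:green}, \eqref{eq:Lf} and Lemma \ref{lem:sine},
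\[
1=f(b)=2N\sum_{w\in D}G(w,b)\ge\frac{2N\,G(a,b)}{s(1)^2}\sum_{x=1}^ns(x)^2=\frac{N^2\,G(a,b)}{s(1)^2}.
\]
Finally, $s(1)\le\pi/N$.
\end{proof}

\subsection{The potential profile near a corner}

Write $H_m=1+\frac12+\dots+\frac1m$, with $H_0=0$.

\begin{lem}\label{lem:log}
At every site, $\Gamma(x,y)\le\frac23xy\ln(2N)$. Moreover, $\Gamma(a)\ge\frac12(H_N-1)$.
\end{lem}

\begin{proof}
Let $\psi_M(x,y)=xy\,(H_M-H_{x+y-1})$ for $x,y\ge1$, and $\psi_M=0$ elsewhere. At a site with $x+y=k$,
\[
L\psi_M=\frac{2xy+k}{k}-\frac{2xy-k}{k-1}=1+\frac{x^2+y^2}{k(k-1)}.
\]
This lies between $\frac32$ and $2$, because $k^2/2\le x^2+y^2\le k(k-1)$. At the outer neighbors of $V$ we have $\psi_N\le0\le\psi_{2N}$. Lemma \ref{lem:min} therefore gives $\frac12\psi_N\le\Gamma\le\frac23\psi_{2N}$ on $V$. Both claims follow, since $H_{2N}-1\le\ln(2N)$.
\end{proof}

\subsection{Matching bounds}

\begin{thm}\label{thm:exact}
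$\tcl=\Theta(n^4\log n)$. More precisely,
\[
\frac{N^4(\ln N-1)}{4\pi^2}-1\ \le\ \tcl\ \le\ \frac{\pi^2}{6}N^4\ln(2N).
\]
\end{thm}

\begin{proof}
For the upper bound, let $\sigma(c)$ be transient and take $w=(x,y)$ from Lemma \ref{lem:red}. By symmetry we may assume $x,y\le N/2$. Then $s(x)\ge2x/N$ and $s(y)\ge2y/N$, while $s(1)\le\pi/N$. Lemmas \ref{lem:sine}, \ref{lem:fold} and \ref{lem:log} give
\[
|c|\cdot\frac{4xy}{\pi^2}\cdot\frac3{N^4}\le3\,\Gamma(w)\le2xy\ln(2N).
\]

For the lower bound, place $m=\tcl+1$ particles at $b$, so that $h=\sigma(m\delta_b)$ is recurrent. No two adjacent sites are both empty in $h$. Indeed, this property holds when every site has one particle, it survives additions and topplings, and $h$ can be reached from that configuration. Let $Z$ be the set of empty sites of $h$. Summing $4G_a(v)=\delta_a(v)+\sum_{p\sim v}G_a(p)$ over $v\in Z$ gives
\[
\sum_{v\in Z}G_a(v)\le\frac14+\sum_{v\in V\setminus Z}G_a(v),
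\qquad\text{and hence}\qquad
\Gamma(a)\le\frac14+2\ip{G_a}h.
\]
Since $z(a)\ge0$, equation \eqref{eq:count} gives $m\,G(a,b)\ge\ip{G_a}h$. By Lemmas \ref{lem:upper} and \ref{lem:log},
\[
\frac{\pi^2m}{N^4}\ge\frac{\Gamma(a)}2-\frac18\ge\frac{H_N-3/2}{4}\ge\frac{\ln N-1}{4},
\]
where the last step uses $H_N\ge\ln N+\frac12$.
\end{proof}

\noindent\textit{Remark:} The lower bound adds particles at one corner only, so this strategy is optimal up to a constant factor.

\section{Future work and open problems}

We do not know whether $\tcl/(n^4\ln n)$ converges. Equation \eqref{eq:count} suggests that a limit would depend on the density of the pile near the last corner to topple, about which we have used only crude bounds.

For the $d$-dimensional grid, the bounds in \cite{DFGX} are $\Omega(n^{3d-2})$ and $O(n^{3d-2}\log^{d+2}n)$. The proof of Lemma \ref{lem:worst} works in every dimension. That of Lemma \ref{lem:fold} does not, because for $d\ge3$ no mirror symmetry of the cube exchanges two opposite corners. It would be interesting to find an equally short substitute.

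\end{document}
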